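\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ex}{\mathbf E}
\newcommand{\En}{\mathcal E}
\newcommand{\can}{\mathrm{can}}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Absolute convergence in Kazhdan's theorem]{Absolute convergence and sharp bounds in \\ Kazhdan's theorem for metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shokrieh and Wu proved that canonical measures converge along a tower of finite Galois covers of a compact metric graph. We show that the convergence is absolute and that the Galois hypothesis can be dropped. In any tower of finite covers, or of harmonic morphisms of finite weighted graphs, the canonical mass of a randomly lifted edge has expected total variation bounded by an absolute constant. It converges almost surely to the canonical mass in the limiting graph, although it may diverge on a residual set. We also give a sharp bound for the distance between the measures induced by any two Galois covers. This bound comes from a local Gauss--Bonnet formula, which we derive from the divisible sandpile.
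\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Kazhdan's theorem recovers the hyperbolic metric of a compact Riemann surface as the limit of the canonical metrics in a tower of finite Galois covers (\cite{Kaz, Rhodes}, and \cite{BSW} for a general limiting cover). On a compact metric graph $\Gamma$, the role of the canonical metric is played by the canonical measure of Zhang \cite{Zhang}. Shokrieh and Wu \cite{SW} defined this measure on non-compact graphs as well, and proved the following analogue of Kazhdan's theorem. If an ascending sequence of finite Galois covers $\Gamma_n\to\Gamma$ converges to an infinite Galois cover $\Gamma'$, then the measures $\mu_n$ on $\Gamma$ induced from $\Gamma_n$ converge to the measure induced from $\Gamma'$. Their proof gives no estimate. In \cite[\S1.3]{SW} they ask for versions for Benjamini--Schramm limits and for harmonic covers, and they note that in the second case the limiting object has not been described.

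Two general theories bear on these questions. One is $L^2$ approximation, begun by L\"uck \cite{Luck} and extended to non-normal towers by Farber \cite{Farber}. The other concerns spanning trees. The canonical mass of an edge is the probability that the weighted uniform spanning tree omits it, and Aldous and Lyons \cite[\S7]{AL} show that uniform spanning trees converge to the wired spanning forest along Benjamini--Schramm convergent sequences. In a tower that is not Galois, these methods give convergence in the mean over all lifts of an edge. They do not say what happens along a single sequence of lifts. For Riemann surfaces, Ohsawa \cite{Ohsawa} showed that Kazhdan's theorem can fail along such a sequence. As for rates, spectral estimates such as those of \cite{CW, LOG} can be applied over a fixed graph, with constants that depend on the graph and its edge lengths.

\subsection{Our contribution}
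Our main result applies to every tower, and its constant is independent of the graph, the edge lengths and the tower.

\vspace{3mm}
\noindent{\bf Theorem A.}
Let $\Gamma=\Gamma_0\leftarrow\Gamma_1\leftarrow\cdots$ be {\em any} tower of finite covers of a compact metric graph. Fix an edge $e_0$, and choose each $e_{n+1}$ uniformly among the lifts of $e_n$. Then
\[
\Ex\sum_{n\ge0}\left|\mu_\can^{\Gamma_{n+1}}(e_{n+1})-\mu_\can^{\Gamma_n}(e_n)\right|\le 5000 .
\]
Almost surely, $\mu_\can^{\Gamma_n}(e_n)$ converges to the canonical mass of the corresponding edge in the limiting cover determined by $(e_n)$. With multiplicities taken into account, the same holds for towers of harmonic morphisms of finite weighted graphs.

\vspace{1mm}
The full statement is Theorem~\ref{thm:main}, and the limiting object is constructed in \S\ref{sec:limit}.
\vspace{2mm}

In a Galois tower all lifts of an edge have the same mass. Theorem A then gives the theorem of Shokrieh and Wu, together with the stronger conclusion
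\[
\sum_n|\mu_{n+1}-\mu_n|(\Gamma)\le C\,g(\Gamma),
\]
where $g(\Gamma)$ is the genus and $C$ is absolute. The linear dependence on the genus is optimal (Example~\ref{ex:linear}). For general towers, ``almost surely'' cannot be removed (Example~\ref{ex:residual}).

The sequence in Theorem A is in general neither monotone nor a martingale. The proof uses the fact that a Green function splits into a sum of Green functions when it is pulled back. This makes several auxiliary quantities monotone, and we bound every decrease of the effective resistance in terms of their changes.

Our second result gives the distance to the limit, and it does not require a tower. We write $\ell(\Gamma)$ for the total length of $\Gamma$.

\vspace{3mm}
\noindent{\bf Theorem B.}
Let $\Gamma_1,\Gamma_2$ be distinct Galois covers of $\Gamma$, of degrees $d_1,d_2\le\infty$, and let $\mu_1,\mu_2$ be the induced measures on $\Gamma$. Let $s$ be the least length of a closed path in $\Gamma$ that lifts to a closed path in exactly one of the two covers. Then
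\[
|\mu_1-\mu_2|(\Gamma)\le \frac{2\,\ell(\Gamma)}{s}-\frac1{d_1}-\frac1{d_2}.
\]
One may replace $\ell(\Gamma)/s$ by $|V|/q$, where $V$ is the vertex set of a model and $q$ is the least number of edges in such a path.

\vspace{1mm}
Theorem~\ref{thm:sharp} is more general and includes a version for non-Galois covers.
\vspace{2mm}

The first bound is an equality for all covers of a circle. The second is sharp in every genus $g\ge2$ and for every $q$, even when $\Gamma_2$ is the universal cover (Example~\ref{ex:sharp}).

Theorem B and the identification of the limit in Theorem A both rest on a local form of the Gauss--Bonnet formula of \cite{SW}. We construct a measure that dominates the canonical measure, is computed from small subgraphs, and has an exactly known total mass (Theorem~\ref{thm:localGB}). The strategy of combining a one-sided inequality with a formula for the total mass is that of \cite{SW}. The small subgraphs are produced by the divisible sandpile of Levine and Peres \cite{LevP}, the discrete form of partial balayage \cite{GS}. The same formula gives a sharp quantitative form of continuity under Benjamini--Schramm limits, with no assumption on lengths or valences.

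\vspace{3mm}
\noindent{\bf Theorem C.}
Let $G$ be a finite weighted graph with $N>r+1$ vertices. For each edge $e$, identify all vertices at combinatorial distance at least $r$ from $e$, and let $\mu^{[r]}(e)$ be the canonical mass of $e$ in the resulting graph. Then
\[
\sum_e\left|\mu^{[r]}(e)-\mu_\can(e)\right|\le\frac N{r+1}-1 .
\]

\vspace{1mm}
This is Corollary~\ref{cor:local}. It is sharp whenever $r+1$ divides $N$ (Example~\ref{ex:path}).

\subsection{Further directions}
We have not determined the best constant in Theorem A, and we have made no attempt to optimize $5000$. The examples of genus at least $2$ that make Theorem B sharp have degenerating edge lengths, so a fixed graph may have a faster rate. It would also be interesting to know whether the convergence in Kazhdan's original theorem is absolute.

\subsection{Structure of the paper}
In \S\ref{sec:prelim} we fix notation and construct the limit of a tower. The local Gauss--Bonnet formula and Theorem C are proved in \S\ref{sec:sand}. The main estimate on Green functions is in \S\ref{sec:green}. Theorems A and B are proved in \S\ref{sec:main} and \S\ref{sec:sharp}, and \S\ref{sec:ex} contains the examples.

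\section{Metric graphs, canonical measures, and towers}\label{sec:prelim}

\subsection{Weighted graphs}
A {\em weighted graph} $G$ is a connected, locally finite graph with at least one edge and with a length $\ell(e)>0$ on each edge. Loops and multiple edges are allowed. It is a {\em model} of the metric graph $\Gamma$ obtained by gluing intervals of these lengths. We write $V=V(G)$ and $E=E(G)$, and $g=|E|-|V|+1$ if $G$ is finite. An oriented edge $e$ has tail $e^-$, head $e^+$ and reverse $\bar e$. The subgraph induced on $U\subseteq V$ is $G[U]$, and the components of $U$ are those of $G[U]$. A {\em cycle} is an embedded circle. Covers are connected and preserve lengths.

For functions on $V$ put
\[
\nabla_ef=f(e^-)-f(e^+),\qquad \Delta f(x)=\sum_{e^-=x}\frac{\nabla_ef}{\ell(e)},\qquad \En(f)=\sum_{e\in E}\frac{(\nabla_ef)^2}{\ell(e)} .
\]
We also write $\langle f_1,f_2\rangle=\sum_xf_1(x)f_2(x)$ and $f(U)=\sum_{x\in U}f(x)$. If $f$ has finite support, then $\En(f)=\langle\Delta f,f\rangle$. For $U\subseteq V$ define
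\begin{equation}\label{eq:R}
R_U(e)=\sup\left\{\frac{(\nabla_ef)^2}{\En(f)}\colon \supp f\subseteq U\text{ finite},\ \En(f)>0\right\},\qquad R(e)=R_V(e),
\end{equation}
with $\sup\emptyset=0$. These are effective resistances with wired boundary conditions \cite[Chapter 9]{LP}. We use three elementary facts.
\begin{itemize}
\item[(R1)] $R_U(e)$ increases with $U$, and $0\le R_U(e)\le R(e)\le\ell(e)$.
\item[(R2)] $R_U(e)=0$ if $U$ contains no endpoint of $e$. Otherwise $R_U(e)$ is unchanged when $U$ is replaced by its unique component meeting $\{e^-,e^+\}$.
\item[(R3)] If $U\ne V$ is finite, a function supported in $U$ with prescribed Laplacian on $U$ exists and is unique. If $f$ is the one with $\Delta f=\delta_{e^-}-\delta_{e^+}$ on $U$, then $R_U(e)=\nabla_ef$.
\end{itemize}
The last one follows from the Cauchy--Schwarz inequality for $\En$, which is positive definite on functions supported in $U$.

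\subsection{Canonical measures}
The canonical measure is uniform on each edge, and
\begin{equation}\label{eq:can}
\mu_\can(e)=\mu_\can^G(e)=1-\frac{R(e)}{\ell(e)} .
\end{equation}
This agrees with the definition in \cite[\S5.2]{SW} by projection onto $L^2$ harmonic forms, because those forms are the orthogonal complement of the differentials of finitely supported functions.

If $G'\to G$ is a Galois cover, a deck-invariant measure on $G'$ {\em induces} a measure on $G$: an edge receives the mass of any one of its lifts. We will use the following result. It is Foster's theorem \cite{Foster} for finite $d$, and \cite[Theorem B]{SW} for $d=\infty$.

\begin{Theorem}\label{thm:GB}
Let $G'\to G$ be a Galois cover of degree $1\le d\le\infty$ of a finite weighted graph of genus $g$. The measure induced by $\mu_\can^{G'}$ has total mass $g-1+1/d$.
\end{Theorem}

\subsection{Harmonic morphisms and towers}
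\begin{Definition}
A {\em harmonic morphism} $\phi\colon G'\to G$ of finite weighted graphs sends vertices to vertices and oriented edges to oriented edges, respecting endpoints and reversal, in such a way that
\begin{itemize}
\item[(i)] $k(e')=\ell(\phi e')/\ell(e')$ is an integer for every edge $e'$;
\item[(ii)] for every vertex $x'$ there is an integer $k(x')\ge1$ such that, for every oriented edge $e$ with tail $\phi x'$, the sum of $k(e')$ over the lifts $e'$ of $e$ with tail $x'$ is $k(x')$.
\end{itemize}
\end{Definition}

Finite covers are the case $k\equiv1$. The sum of $k$ over the fiber of a vertex or an edge is a constant $d$, the {\em degree}. For a function $f'$ on $V(G')$ put
\[
\overline{f'}(x)=\frac1d\sum_{x'\mapsto x}k(x')f'(x').
\]
Conditions (i) and (ii) give
\begin{equation}\label{eq:intertwine}
\Delta(f\circ\phi)=k\cdot(\Delta f)\circ\phi,\qquad \Delta\overline{f'}(x)=\frac1d\sum_{x'\mapsto x}\Delta f'(x').
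\end{equation}

A {\em tower} is a sequence $G_0\leftarrow G_1\leftarrow\cdots$ of harmonic morphisms. Let $d_n$ be the degree of $G_n\to G_0$. We write $m$ for the function $k$ of this composite and call it the {\em multiplicity}. An edge $e$ over $e_0$ thus has length $\ell(e_0)/m(e)$.

\begin{Remark}
A tower of finite harmonic morphisms of compact augmented metric graphs with zero ramification divisors \cite{ABBR} has models of this form. Indeed, by the local Riemann--Hurwitz formula, a point over a $2$-valent point of genus $0$ is again such a point.
\end{Remark}

A {\em thread} is a compatible sequence $\ee=(e_n)$ of oriented edges. In the {\em random thread} over $e_0$, the edge $e_{n+1}$ equals a given lift $e'$ of $e_n$ with probability $k(e')d_n/d_{n+1}$. For $e$ over $e_0$ and $f'$ on $V(G_{n+1})$ we then have
\begin{equation}\label{eq:law}
\mathbf P(e_n=e)=\frac{m(e)}{d_n},\qquad \Ex\left[f'(e_{n+1}^-)\mid e_n\right]=\overline{f'}(e_n^-).
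\end{equation}
The quantity we study is
\begin{equation}\label{eq:rho}
\rho_n(\ee)=\frac{\mu_\can^{G_n}(e_n)}{m(e_n)}=\frac1{m(e_n)}-\frac{R(e_n)}{\ell(e_0)} .
\end{equation}
Let $\mu_n$ be the pushforward of $\mu_\can^{G_n}$ to $G_0$, divided by $d_n$. Then $\mu_n(e_0)=\Ex\rho_n$. For a Galois cover, $\mu_n$ is the induced measure.

\subsection{The limit of a tower}\label{sec:limit}
Let $G_\infty$ be the inverse limit of the graphs $G_n$. Its oriented edges are the threads, and it is usually disconnected. Multiplicities do not decrease along the tower, so every vertex and edge of $G_\infty$ has a multiplicity $m\le\infty$. Let $V^\circ$ be the set of vertices of finite multiplicity.

If $(x_n)\in V^\circ$, then $k(x_n)=1$ for large $n$. From then on, the oriented edges leaving $x_{n+1}$ map bijectively to those leaving $x_n$, and their lengths are preserved. So $(x_n)$ has finite valence, and the edges at it have positive limiting lengths. Formula \eqref{eq:R} therefore defines $R_W(\ee)$ for every $W\subseteq V^\circ$.

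\begin{Definition}
For a thread $\ee$ over $e_0$, put
\[
R_\infty(\ee)=R_{V^\circ}(\ee),\qquad \rho_\infty(\ee)=\frac1{m(\ee)}-\frac{R_\infty(\ee)}{\ell(e_0)} .
\]
\end{Definition}

Thus the vertices of infinite multiplicity are treated as points at infinity. For a tower of covers there are none. The component of $\ee$ is then the cover of $G_0$ with fundamental group $\bigcap_n\pi_1(G_n,e_n^-)$, and $\rho_\infty(\ee)$ is the canonical mass of $\ee$ in this cover.

For an edge $e$ of $G_n$ and an integer $N\ge1$, let $R^{N}(e)$ be the maximum of $R_U(e)$ over all $U\subseteq V(G_n)$ with $m(U)<N$.

\begin{Lemma}\label{lem:limit}
For every thread $\ee$ and every $N$,
\[
\limsup_nR^N(e_n)\le R_\infty(\ee)\le\liminf_nR(e_n).
\]
\end{Lemma}
\begin{proof}
Let $W\subseteq V^\circ$ be finite, with image $W_n$ in $G_n$. Let $W^+$ be the finite set consisting of $W$, its neighbors, and the endpoints of $\ee$. For large $n$, the projection to $G_n$ is injective on $W^+$, and it preserves the edges leaving each vertex of $W$ together with their lengths. Then $R_W(\ee)=R_{W_n}(e_n)\le R(e_n)$. This proves the second inequality.

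For the first, let $W$ be the set of vertices joined to an endpoint of $\ee$ by a path of at most $N$ vertices, all in $V^\circ$. This set is finite. For large $n$, every vertex of $W^+\setminus V^\circ$ projects to a vertex of multiplicity at least $N$. Let $U\subseteq V(G_n)$ be connected, contain an endpoint of $e_n$, and satisfy $m(U)<N$. Then $U$ avoids these projections and has fewer than $N$ vertices. Induction along paths in $U$ gives $U\subseteq W_n$. By (R1) and (R2), $R^N(e_n)\le R_{W_n}(e_n)=R_W(\ee)\le R_\infty(\ee)$.
\end{proof}

\section{Sandpiles and a local Gauss--Bonnet formula}\label{sec:sand}

\subsection{The divisible sandpile}
Let $G$ be a finite or infinite weighted graph. A {\em capacity} is a function $\sigma$ on $V$ with $\inf\sigma>0$ and $\sigma(V)>1$. The sandpile spreads a unit mass until each vertex $x$ holds at most $\sigma(x)$. The next lemma is standard (compare \cite{LevP}), and we prove it in the generality that we need.

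\begin{Lemma}\label{lem:sand}
Let $b$ be a finitely supported probability measure on $V$. There is a unique finitely supported function $u_b\ge0$ such that $\nu_b=b-\Delta u_b$ satisfies
\[
\nu_b\le\sigma\ \text{ on }V,\qquad \nu_b=\sigma\ \text{ on }U_b=\supp u_b .
\]
It has the following properties.
\begin{itemize}
\item[(a)] $\sigma(U_b)<1$, and every component of $U_b$ meets $\supp b$.
\item[(b)] If $b=\delta_x$, then $\Delta u_b(x)=1-\min(\sigma(x),1)$.
\item[(c)] $\En(u_b-u_{b'})\le\langle u_b-u_{b'},b-b'\rangle$ for any two such measures $b,b'$.
\end{itemize}
\end{Lemma}
\begin{proof}
We first check (a)--(c) for any solution. Off $U_b$ we have $\nu_b\ge b\ge0$, and $\nu_b>0$ at the neighbors of $U_b$. Also $\nu_b(V)=1<\sigma(V)$, so $U_b\ne V$. As $G$ is connected, it follows that $\sigma(U_b)=\nu_b(U_b)<1$. At a maximum of $u_b$ on a component of $U_b$ we have $\Delta u_b\ge0$, so $b\ge\sigma>0$ there. This proves (a).

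Let $b=\delta_x$. If $x\in U_b$, then $\nu_b(x)=\sigma(x)<1$. Otherwise $U_b=\emptyset$ and $\nu_b(x)=1\le\sigma(x)$. This proves (b).

Where $u_b>u_{b'}$ we have $\nu_b=\sigma\ge\nu_{b'}$, and symmetrically. Hence $\langle u_b-u_{b'},\nu_b-\nu_{b'}\rangle\ge0$, which is (c). Taking $b=b'$ shows that two solutions differ by a constant. Both have minimum $0$, so they are equal.

For existence when $G$ is finite, minimize $\frac12\En(u)+\langle\sigma-b,u\rangle$ over $u\ge0$. This function is coercive there, because $G$ is connected and $\sigma(V)>1$. The first-order conditions at a minimizer are the required ones. If $G$ is infinite, solve the problem on a finite connected induced subgraph containing all vertices within distance $1+1/\inf\sigma$ of $\supp b$. By (a), this subgraph contains every neighbor in $G$ of the support of the solution. So the extension by zero is a solution on $G$.
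\end{proof}

\subsection{The local formula}
Write $u_x=u_{\delta_x}$. For an oriented edge $e$ and $t\in[0,1]$, put
\[
b_t=t\delta_{e^-}+(1-t)\delta_{e^+},\qquad U(e,t)=U_{b_t}.
\]

\begin{Lemma}\label{lem:integral}
We have $\displaystyle\int_0^1R_{U(e,t)}(e)\,dt=\nabla_eu_{e^-}-\nabla_eu_{e^+}$.
\end{Lemma}
\begin{proof}
Let $F(t)=\nabla_eu_{b_t}$. Lemma~\ref{lem:sand}(c) gives
\[
(F(t)-F(t'))^2/\ell(e)\le(t-t')(F(t)-F(t')),
\]
so $F$ is Lipschitz. By Lemma~\ref{lem:sand}(a), the set $U(e,t)$ takes finitely many values $U$, all finite and different from $V$. For each of them let $v_t$ be the function supported in $U$ with $\Delta v_t=b_t-\sigma$ on $U$. It is affine in $t$. By uniqueness, $U(e,t)=U$ exactly when $v_t>0$ on $U$ and $b_t-\Delta v_t\le\sigma$ off $U$. These conditions define an interval, on which $u_{b_t}=v_t$. In its interior $F'(t)=R_U(e)$ by (R3). Now integrate $F'$ over $[0,1]$.
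\end{proof}

\begin{Definition}
The {\em localized canonical measure} $\mu^\sigma$ is uniform on each edge, with
\begin{equation}\label{eq:musigma}
\mu^\sigma(e)=1-\frac1{\ell(e)}\int_0^1R_{U(e,t)}(e)\,dt .
\end{equation}
\end{Definition}

By (R1) we have $\mu^\sigma\ge\mu_\can$. Only sets $U$ with $\sigma(U)<1$ occur in \eqref{eq:musigma}.

\begin{Theorem}\label{thm:localGB}
Let $\phi\colon G'\to G$ be a Galois cover, possibly trivial or infinite, of a finite weighted graph of genus $g$. Let $\sigma$ be a function on $V(G)$ such that $\sigma\circ\phi$ is a capacity. Then the measure on $G$ induced by $\mu^{\sigma\circ\phi}$ has total mass
\[
g-1+\sum_{x\in V(G)}\min(\sigma(x),1).
\]
\end{Theorem}
\begin{proof}
For an oriented edge $e$ of $G'$ put $p(e)=\nabla_eu_{e^-}/\ell(e)$. Lemmas~\ref{lem:integral} and \ref{lem:sand}(b) give
\[
\mu^{\sigma\circ\phi}(e)=1-p(e)-p(\bar e),\qquad \sum_{e^-=x}p(e)=1-\min(\sigma(\phi x),1).
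\]
By uniqueness of the sandpile, $p$ is deck-invariant and descends to $G$. Summing over $E(G)$ gives $|E(G)|-|V(G)|+\sum_x\min(\sigma(x),1)$.
\end{proof}

For an integer $r\ge1$, let $B_r(e)$ be the set of vertices at combinatorial distance less than $r$ from $\{e^-,e^+\}$. The mass in Theorem C is $\mu^{[r]}(e)=1-R_{B_r(e)}(e)/\ell(e)$.

\begin{Corollary}\label{cor:local}
If $G$ is finite with $N>r+1$ vertices, then $\mu^{[r]}\ge\mu_\can$ and
\[
\sum_{e\in E}\left(\mu^{[r]}(e)-\mu_\can(e)\right)\le\frac N{r+1}-1 .
\]
\end{Corollary}
\begin{proof}
Take $\sigma\equiv1/(r+1)$. By Lemma~\ref{lem:sand}(a), the set $U(e,t)$ has at most $r$ vertices and lies in $B_r(e)$. So $\mu_\can\le\mu^{[r]}\le\mu^\sigma$. The outer measures have total masses $g$ and $g-1+N/(r+1)$.
\end{proof}

\section{Green functions in towers}\label{sec:green}

Throughout this section we fix a tower, an oriented edge $e_0$ of $G_0$ with $\ell(e_0)=1$, and a number $\lambda>0$. On $V(G_n)$ define
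\[
w(x)=\begin{cases}m(x)&\text{if $x$ lies over an endpoint of $e_0$,}\\0&\text{otherwise,}\end{cases}
\qquad\qquad L=\Delta+\lambda w .
\]
Then $w(V(G_n))\le2d_n$. This choice of $w$ makes the estimates independent of the other edges of $G_0$.

\subsection{Superharmonic functions}
The matrix $L$ is symmetric and positive definite. Its inverse is the {\em Green function} $h(x,z)=h_z(x)$. We call $f$ {\em superharmonic} if $Lf\ge0$.

The minimum principle holds: if $Lf\ge0$ on $U$ and $f\ge0$ off $U$, then $f\ge0$. Indeed, the negative part $f_-$ satisfies $0\le\langle Lf,f_-\rangle\le-\langle Lf_-,f_-\rangle$. In particular superharmonic functions, such as $h_z$, are nonnegative. We put $\theta(t)=1-\exp(-t)$.

\begin{Lemma}\label{lem:super}
Let $f$ be superharmonic on $G_n$.
\begin{itemize}
\item[(a)] $\theta(f)$ is superharmonic, and so is a minimum of finitely many superharmonic functions.
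\item[(b)] $f(y)\ge f(x)h(x,y)/h(x,x)$ for all $x,y$. In particular $h(x,y)\le h(x,x)$.
\item[(c)] $\nabla_ef\le\ell(e)f(x)/h(x,x)$ for every oriented edge $e$ with tail $x$.
\item[(d)] $\sum_zw(z)h(x,z)=1/\lambda$ for every $x$.
\item[(e)] For $a>0$, the sum of $(\nabla_eh_z)^2/\ell(e)$ over the edges with $h_z\le a$ at both endpoints is at most $a$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) Since $\theta$ is concave and increasing with $\theta(0)=0$, we have $L\theta(f)\ge\theta'(f)Lf\ge0$. If $f_1(x)=\min_if_i(x)$, then $L(\min_if_i)(x)\ge Lf_1(x)$.

(b) Apply the minimum principle to $f-f(x)h_x/h(x,x)$ on $V\setminus\{x\}$. For the second assertion take $f=1$.

(c) By (b), all terms of $Lh_x(x)=1$ are nonnegative, so $\nabla_eh_x\le\ell(e)$. By (b) again, $\nabla_ef\le f(x)\nabla_eh_x/h(x,x)$.

(d) This is the identity $L1=\lambda w$.

(e) We have $\langle Lh_z,\min(h_z,a)\rangle\le a$. When the left side is written as a sum over edges and vertices, all terms are nonnegative, and the stated terms are among them.
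\end{proof}

For a vertex $x$ and an oriented edge $e$ of $G_n$, put
\begin{gather*}
\gamma(x)=h(x,x),\qquad Q(x)=\sum_zw(z)h_z(x)^2,\qquad P(x)=\sum_zw(z)h_z(x)^{3/2},\\
T(e)=\sum_zw(z)(\nabla_eh_z)_+^2,\qquad \Theta_n=\frac1{d_n}\sum_{v,z}w(v)w(z)\,\theta(h(v,z)).
\end{gather*}
Here $t_+=\max(t,0)$. We will see in \eqref{eq:resolvent} that $T$ determines the effective resistance. The other four quantities are monotone along the tower. If $e$ lies over $e_0$ and $x=e^-$, then $\ell(e)\le1\le w(x)$, and Lemma~\ref{lem:super}(b)--(d) give
\begin{equation}\label{eq:apriori}
\gamma(x)\le\frac1\lambda,\quad Q(x)\le\frac{\gamma(x)}\lambda,\quad P(x)\le\frac{\gamma(x)^{1/2}}\lambda,\quad T(e)\le\frac{Q(x)}{\gamma(x)^2}\le\frac1{\lambda\gamma(x)},\quad 0\le\Theta_n\le\frac2\lambda .
\end{equation}

\subsection{One step of the tower}
Consider $\phi\colon G_{n+1}\to G_n$, and use primes for vertices and edges of $G_{n+1}$. Since $w(x')=k(x')w(\phi x')$, the identities \eqref{eq:intertwine} also hold with $L$ in place of $\Delta$. The second shows that the average $\overline{f'}$ of a superharmonic function is superharmonic. The first gives
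\begin{equation}\label{eq:split}
h_z\circ\phi=\sum_{z'\mapsto z}k(z')\,h_{z'} .
\end{equation}
For $z\in V(G_n)$ define two functions on $V(G_{n+1})$ by
\[
M_z=\max_{z'\mapsto z}h_{z'},\qquad J_z=h_z\circ\phi-M_z=\min_{z'\mapsto z}\,(h_z\circ\phi-h_{z'}).
\]
By \eqref{eq:split} and Lemma~\ref{lem:super}(a), {\em the function $J_z$ is superharmonic}, and $0\le J_z\le h_z\circ\phi$. Finally put
\[
D_z=\sum_{v\in V(G_n)}w(v)\,\theta(h_z(v))\,\overline{\theta(J_z)}(v).
\]

\begin{Lemma}\label{lem:step}
Let $e'$ be an oriented edge of $G_{n+1}$ with tail $x'$, and let $e=\phi e'$, $x=\phi x'$. With all sums taken over $z\in V(G_n)$, we have:
\begin{itemize}
\item[(a)] $\gamma(x)\ge\gamma(x')$, and
\[
Q(x)-Q(x')\ge\sum w(z)h_z(x)J_z(x'),\qquad P(x)-P(x')\ge\frac12\sum w(z)h_z(x)^{1/2}J_z(x');
\]
\item[(b)] $T(e)-T(e')\le2\sum w(z)(\nabla_eh_z)_+\nabla_{e'}J_z\le2\sum w(z)(\nabla_eh_z)_+J_z(x')$;
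\item[(c)] $\sum w(z)D_z\le4d_n(\Theta_{n+1}-\Theta_n)$;
\item[(d)] $D_z\ge\theta(h_z(x))\,\overline{\theta(J_z)}(x)\,Q(x)/\gamma(x)^2$ for every $z$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) The first inequality follows from \eqref{eq:split} with $z=x$. For $p>1$, \eqref{eq:split} also gives
\[
\sum_{z'\mapsto z}w(z')h_{z'}(x')^p\le w(z)h_z(x)M_z(x')^{p-1}.
\]
Take $p=2$ for $Q$. For $P$, take $p=3/2$ and use $h(h^{1/2}-M^{1/2})\ge\frac12h^{1/2}(h-M)$, valid for $0\le M\le h$.

(b) If $z'$ attains the maximum $M_z(x')$, then $\nabla_{e'}h_{z'}\ge\nabla_{e'}M_z$. Since $w(z')\ge w(z)$, we get
\[
T(e')\ge\sum w(z)(\nabla_{e'}M_z)_+^2=\sum w(z)(\nabla_eh_z-\nabla_{e'}J_z)_+^2 .
\]
The first inequality follows from convexity of $t\mapsto t_+^2$, and the second from $J_z\ge0$.

(c) Let $t_1,\dots,t_d\ge0$ have sum $h$ and maximum $M$. Distribute them into two groups, always adding the next number to the group with the smaller sum. The final sums $\alpha\ge\beta$ differ by at most $M$, so $\alpha\ge h/2$ and $\beta\ge(h-M)/2$. The function $\theta$ is subadditive and satisfies $\theta(t/2)\ge\theta(t)/2$. Therefore
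\[
\sum_i\theta(t_i)\ge\theta(\alpha)+\theta(\beta)=\theta(h)+\theta(\alpha)\theta(\beta)\ge\theta(h)+\tfrac14\theta(h)\theta(h-M).
\]
Apply this to the numbers $h_{z'}(v')$ for $z'\mapsto z$, each repeated $k(z')$ times. With $v=\phi v'$ it gives
\[
\sum_{z'\mapsto z}k(z')\theta(h(v',z'))\ge\theta(h(v,z))+\tfrac14\theta(h_z(v))\theta(J_z(v')).
\]
Multiply by $w(z)w(v')/d_{n+1}$ and sum over $z$ and $v'$.

(d) Both $\theta(h_z)$ and $\overline{\theta(J_z)}$ are superharmonic on $G_n$. By Lemma~\ref{lem:super}(b), the value of each at $v$ is at least $h(x,v)/\gamma(x)$ times its value at $x$. Insert this in the definition of $D_z$.
\end{proof}

\subsection{The main estimate}
\begin{Proposition}\label{prop:key}
For the random thread over $e_0$,
\[
\Ex\sum_{n\ge0}\left(T(e_n)-T(e_{n+1})\right)_+\le
\begin{cases}79\,\lambda^{-12/13}&\text{if }\lambda\le1,\\ 2\lambda^{-2}&\text{if }\lambda\ge1.\end{cases}
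\]
\end{Proposition}
\begin{proof}
Write $x_n=e_n^-$, and let $\gamma_n,Q_n,P_n$ be the values of $\gamma,Q,P$ at $x_n$. These sequences are nonincreasing by Lemma~\ref{lem:step}(a). Put $X_n=(T(e_n)-T(e_{n+1}))_+$. Since $\nabla_{e_n}h_z\le h_z(x_n)$, Lemma~\ref{lem:step}(a),(b) give
\begin{equation}\label{eq:trivial}
X_n\le2(Q_n-Q_{n+1}).
\end{equation}
As $Q_0\le\lambda^{-2}$, this settles the case $\lambda\ge1$.

Now let $\lambda\le1$ and $a=\lambda^{-1/13}\ge1$. Along each thread, call an index $n$
\begin{itemize}
\item {\em early} if $\gamma_n\ge a$,
\item {\em intermediate} if $\gamma_n<a$ and $Q_n>1/(a\lambda)$,
\item {\em late} if $\gamma_n<a$ and $Q_n\le1/(a\lambda)$.
\end{itemize}
By \eqref{eq:trivial}, the late indices contribute at most $2/(a\lambda)$ to $\sum X_n$.

\medskip
\noindent{\bf Claim 1.} The early indices contribute at most $9/(a\lambda)$.

\noindent{\em Proof of Claim 1.} At most one index has $\gamma_n\ge a>\gamma_{n+1}$. For it, $X_n\le T(e_n)\le1/(a\lambda)$ by \eqref{eq:apriori}. For any other early index, \eqref{eq:apriori} gives $\gamma_i\ge(a+\lambda Q_i)/2$ for $i=n,n+1$. In Lemma~\ref{lem:step}(b), apply Lemma~\ref{lem:super}(c) to $h_z$ on $G_n$ and to $J_z$ on $G_{n+1}$. Together with Lemma~\ref{lem:step}(a), this gives
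\[
X_n\le\frac{2(Q_n-Q_{n+1})}{\gamma_n\gamma_{n+1}}\le\frac8\lambda\left(\frac1{a+\lambda Q_{n+1}}-\frac1{a+\lambda Q_n}\right).
\]
The sum of these terms is at most $8/(a\lambda)$.

\medskip
For an intermediate index, split the last sum in Lemma~\ref{lem:step}(b) according to whether $\nabla_{e_n}h_z\le a^{-3}$. In the terms where this holds, we have $(\nabla_{e_n}h_z)_+\le a^{-3/2}h_z(x_n)^{1/2}$. By Lemma~\ref{lem:step}(a),
\[
X_n\le4a^{-3/2}(P_n-P_{n+1})+Y_n,\qquad Y_n=2\sum_{z\colon\nabla_{e_n}h_z>a^{-3}}w(z)h_z(x_n)J_z(x_{n+1}).
\]
At an intermediate index $P_n\le a^{1/2}/\lambda$, so the first terms add up to at most $4/(a\lambda)$. Set $Y_n=0$ if $n$ is not intermediate.

\medskip
\noindent{\bf Claim 2.} $\Ex\sum_nY_n\le64a^{12}$.

\noindent{\em Proof of Claim 2.} Fix $n$. For $z\in V(G_n)$, let $A_z$ be the set of oriented edges $e$ of $G_n$ over $e_0$ such that
\[
\gamma(e^-)<a,\qquad Q(e^-)>\frac1{a\lambda},\qquad\nabla_eh_z>a^{-3}.
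\]
By \eqref{eq:law},
\[
\Ex Y_n=\frac2{d_n}\sum_zw(z)\sum_{e\in A_z}m(e)\,h_z(e^-)\,\overline{J_z}(e^-).
\]
For $e\in A_z$ we have $h_z(e^+)<h_z(e^-)\le\gamma(e^-)<a$. Since $m(e)=1/\ell(e)$, Lemma~\ref{lem:super}(e) gives
\[
\sum_{e\in A_z}m(e)\le a^7 .
\]
Moreover $J_z\le a$ on the fiber of $e^-$, and $t\le2a\,\theta(t)$ for $0\le t\le a$. Hence, by Lemma~\ref{lem:step}(d),
\[
h_z(e^-)\,\overline{J_z}(e^-)\le4a^2\,\theta(h_z(e^-))\,\overline{\theta(J_z)}(e^-)\le4a^2\,\frac{\gamma(e^-)^2}{Q(e^-)}\,D_z\le4a^5\lambda D_z .
\]
With Lemma~\ref{lem:step}(c) we obtain
\[
\Ex Y_n\le\frac{8a^{12}\lambda}{d_n}\sum_zw(z)D_z\le32a^{12}\lambda(\Theta_{n+1}-\Theta_n).
\]
The claim follows because $0\le\Theta_n\le2/\lambda$.

\medskip
Altogether, $\Ex\sum X_n\le15/(a\lambda)+64a^{12}=79\lambda^{-12/13}$.
\end{proof}

\section{Kazhdan's theorem for arbitrary towers}\label{sec:main}

\begin{Theorem}\label{thm:main}
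Let $G_0\leftarrow G_1\leftarrow\cdots$ be a tower of harmonic morphisms of finite weighted graphs, and let $\ee$ be the random thread over an oriented edge $e_0$ of $G_0$. Then:
\begin{itemize}
\item[(a)] $\Ex\sum_{n\ge0}|\rho_{n+1}(\ee)-\rho_n(\ee)|\le5000$.
\item[(b)] $\rho_n(\ee)\to\rho_\infty(\ee)$ almost surely.
\end{itemize}
\end{Theorem}
\begin{proof}
Scaling all lengths changes neither $\rho_n$ nor $\rho_\infty$, so we may assume $\ell(e_0)=1$.

(a) Let $e$ be an edge of $G_n$ over $e_0$, and put $b=\delta_{e^-}-\delta_{e^+}$. We use the notation of \S\ref{sec:green} and now display the dependence on $\lambda$. The function
\[
r(\lambda)=\langle L_\lambda^{-1}b,b\rangle=\sup_{f\ne0}\frac{(\nabla_ef)^2}{\En(f)+\lambda\langle wf,f\rangle}
\]
increases to $R(e)$ as $\lambda\downarrow0$. It is at most $2/\lambda$, because $w\ge1$ at both endpoints of $e$. Its derivative is $-\sum_zw(z)(\nabla_eh_z)^2$. Therefore
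\begin{equation}\label{eq:resolvent}
R(e)=\int_0^\infty\left(T_\lambda(e)+T_\lambda(\bar e)\right)d\lambda .
\end{equation}
The reverse of $\ee$ is the random thread over $\bar e_0$, and $w$ is the same for $e_0$ and $\bar e_0$. By Proposition~\ref{prop:key} and Tonelli's theorem,
\[
\Ex\sum_n\left(R(e_n)-R(e_{n+1})\right)_+\le2\,(79\cdot13+2)=2058 .
\]
The total variation of a sequence in $[0,1]$ is at most $1$ plus twice the sum of its decreases. So $R(e_n)$ has expected total variation at most $4117$. The monotone sequence $1/m(e_n)$ has total variation at most $1$. Now (a) follows from \eqref{eq:rho}.

(b) If $d_n$ is bounded, the morphisms are eventually isomorphisms and there is nothing to prove. Assume $d_n\to\infty$. By the proof of (a), $R(e_n)$ converges almost surely to a limit $R_*$. We must show that $R_*=R_\infty$.

Fix $N$. For large $n$, the function $\sigma=m/N$ is a capacity on $G_n$, of total mass $d_n|V(G_0)|/N$. The sets in \eqref{eq:musigma} satisfy $m(U)<N$. So for $e$ over $e_0$,
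\[
0\le m(e)\left(R(e)-R^N(e)\right)\le\mu^\sigma(e)-\mu_\can(e).
\]
By Theorems~\ref{thm:GB} and \ref{thm:localGB}, applied to the trivial cover of $G_n$, the nonnegative measure $\mu^\sigma-\mu_\can$ has total mass at most $\sigma(V(G_n))$. Hence
\[
\Ex\left[R(e_n)-R^N(e_n)\right]\le|V(G_0)|/N .
\]
Lemma~\ref{lem:limit} shows that, almost surely,
\[
0\le R_*-R_\infty\le\liminf_n\left(R(e_n)-R^N(e_n)\right).
\]
By Fatou's lemma, the right side has expectation at most $|V(G_0)|/N$. Since $N$ is arbitrary, $R_*=R_\infty$ almost surely.
\end{proof}

\begin{Corollary}\label{cor:main}
Let $\Gamma$ be the metric graph with model $G_0$. For every tower,
\[
\sum_{n\ge0}|\mu_{n+1}-\mu_n|(\Gamma)\le5000\,|E(G_0)|,
\]
and $\mu_n$ converges in total variation to the measure that is uniform of mass $\Ex\rho_\infty$ on each edge $e_0$. For a tower of covers, the sum is also at most $15000\,g(\Gamma)$.
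\end{Corollary}
\begin{proof}
The first two assertions follow from Theorem~\ref{thm:main}, since $\mu_n(e_0)=\Ex\rho_n$ and $0\le\rho_n\le1$. For the last we may assume $g\ge1$. Hanging trees of $\Gamma$ lift to hanging trees. These carry no canonical mass, and deleting them does not change the rest of the measure. After they are deleted, $\Gamma$ has a model with at most $3g$ edges.
\end{proof}

\begin{Remark}
Suppose that the $G_n\to G_0$ are Galois covers converging to $G'$. Then $\rho_n$ is constant on the threads over $e_0$, and every component of $G_\infty$ is isomorphic to $G'$. The limit in Corollary~\ref{cor:main} is the measure induced from $G'$, so we recover \cite[Theorem A]{SW}.
\end{Remark}

\section{A sharp comparison of covers}\label{sec:sharp}

Let $G_1,G_2$ be non-isomorphic Galois covers of a finite weighted graph $G$. A closed walk in $G$ is {\em distinguishing} if it lifts to a closed walk in exactly one of them. A function $\sigma\ge0$ on $V(G)$ is {\em admissible} if $\sum_{i=1}^j\sigma(v_i)\ge1$ for every distinguishing closed walk, with vertices $v_0,\dots,v_j=v_0$. We also write $\sigma$ for its pullback to a cover.

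\begin{Theorem}\label{thm:sharp}
Let $G$ be a finite weighted graph with vertex set $V$ and metric graph $\Gamma$.
\begin{itemize}
\item[(a)] Let $G_1,G_2$ be non-isomorphic Galois covers of $G$, of degrees $d_1,d_2\le\infty$, with induced canonical measures $\mu_1,\mu_2$. For every admissible $\sigma$,
\[
|\mu_1-\mu_2|(\Gamma)\le2\sigma(V)-\frac1{d_1}-\frac1{d_2}.
\]
\item[(b)] Let $\phi\colon G'\to G$ be any cover of finite degree $d>1$. Suppose that $\sigma\ge0$ gives mass at least $1$ to every cycle of $G$ that has a non-closed lift. Then
\[
\frac1d\sum_{e'\in E(G')}\left|\mu_\can^{G'}(e')-\mu_\can^G(\phi e')\right|\le2\sigma(V)-1-\frac1d .
\]
\end{itemize}
\end{Theorem}
\begin{proof}
(a) We first show that small subgraphs of $G_1$ also occur in $G_2$.

\medskip
\noindent{\bf Claim.} Let $U\subseteq V(G_1)$ be finite and connected, with $\sigma(U)<1$. Let $x_1\in U$ and $x_2\in V(G_2)$ lie over the same vertex of $G$. Then there is an isomorphism $\psi$ over $G$ from $G_1[U]$ onto an induced subgraph of $G_2$, with $\psi(x_1)=x_2$.

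\noindent{\em Proof of the Claim.} No cycle of $G_1[U]$ projects to a distinguishing walk. Conjugates of cycles generate the fundamental group and $G_2$ is Galois, so $G_1[U]\to G$ lifts to a map $\psi$ with $\psi(x_1)=x_2$. If two vertices had the same image, a simple path between them in $G_1[U]$ would project to a distinguishing walk of $\sigma$-mass less than $1$. So $\psi$ is injective.

Suppose an edge of $G_2$ goes from $\psi(v)$ to $\psi(u)$. Append it to the image of a simple path from $u$ to $v$ in $G_1[U]$. The resulting closed walk has $\sigma$-mass less than $1$, so the corresponding walk in $G_1$ starting at $u$ is closed too. Its last edge lies in $G_1[U]$ and maps to the given edge. Hence the image of $\psi$ is induced.

\medskip
If $d_1\sigma(V)<1$, the Claim with $U=V(G_1)$ would make the two covers isomorphic. So $d_1\sigma(V)\ge1$. After adding a constant $\epsilon>0$ to $\sigma$, which we let tend to $0$ at the end, we may assume that $\sigma$ is a capacity on $G_1$. Let $\mu^*$ be the measure on $G$ induced by the localized canonical measure of $G_1$. Then $\mu^*\ge\mu_1$, and $\mu^*(\Gamma)\le g-1+\sigma(V)$ by Theorem~\ref{thm:localGB}.

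Let $e_1,e_2$ be lifts of the same edge to $G_1,G_2$, and let $U\subseteq V(G_1)$ have $\sigma(U)<1$. We show that $R_U(e_1)\le R(e_2)$. By (R2) we may assume that $U$ is connected and, after a choice of orientation, contains $e_1^-$. Apply the Claim with $x_i=e_i^-$. The map $\psi$ carries functions supported in $U$ to functions supported in $\psi(U)$. It preserves the energy, and the difference across $e_1$ becomes the difference across $e_2$. So $R_U(e_1)=R_{\psi(U)}(e_2)\le R(e_2)$.

By \eqref{eq:musigma}, it follows that $\mu^*\ge\mu_2$ as well. Therefore
\[
|\mu_1-\mu_2|\le(\mu^*-\mu_1)+(\mu^*-\mu_2),
\]
and Theorem~\ref{thm:GB} gives the result.

(b) Some cycle has a non-closed lift, so $\sigma(V)\ge1$. As before, we may assume that $\sigma$ is a capacity on $G$. If $\sigma(U)<1$, then the cover is trivial over $G[U]$, and (R2) gives $R_U(\phi e')=R_{\phi^{-1}U}(e')\le R(e')$. So $\mu^\sigma(\phi e')$ dominates both $\mu_\can^{G'}(e')$ and $\mu_\can^G(\phi e')$. Sum each of these three quantities over $e'$ and divide by $d$. The first gives at most $g-1+\sigma(V)$, the second gives $g-1+1/d$, and the third gives $g$. We conclude as in (a).
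\end{proof}

\begin{proof}[Proof of Theorem B]
The constant function $1/q$ is admissible, which gives the second bound. For the first, put $\sigma(x)=\frac1{2s}\sum_{e^-=x}\ell(e)$, so that $\sigma(V)=\ell(\Gamma)/s$. Cyclic reduction keeps a walk distinguishing and does not increase its $\sigma$-mass. A cyclically reduced walk uses two different half-edges at each visit to a vertex, so its $\sigma$-mass is at least its length divided by $s$. Hence $\sigma$ is admissible.
\end{proof}

\begin{Remark}
Let $\Gamma_n$ be an ascending sequence of finite Galois covers converging to an infinite Galois cover $\Gamma'$, with induced measure $\mu'$. Let $s_n$ be the least length of a loop in $\Gamma_n$ that does not lift to a loop in $\Gamma'$. Then $s_n\to\infty$, and Theorems~\ref{thm:GB} and B give
\[
\frac1{d_n}\le|\mu_n-\mu'|(\Gamma)\le\frac{2\,\ell(\Gamma)}{s_n}-\frac1{d_n}.
\]
\end{Remark}

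\section{Examples and optimality}\label{sec:ex}

\subsection{Towers}
A {\em rose} is a graph with one vertex, and its edges are called petals. The first example is a counterpart for graphs of the phenomenon found in \cite{Ohsawa}.

\begin{Example}[Divergence on a residual set]\label{ex:residual}
Let $G_0$ be the rose with two petals of length $1$. Its finite covers are $4$-regular, so they have no bridges. Given a finite cover $H$, an edge $e$ of $H$ and $j\ge2$, join $j$ copies of $H\setminus e$ cyclically by $j$ lifts of $e$. This is a connected cover of $H$. A test function that is constant on the copies, with successive values $0,\dots,j-1$, shows that every lift of $e$ has $R\ge(j-1)/j$. So its canonical mass is at most $1/j$.

Build a tower in rounds $j=2,3,\dots$. In round $j$, list the edges of the current graph and apply this construction in turn to one lift of each. Then pass to a finite cover of girth at least $j$.

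Every component of $G_\infty$ is the $4$-regular tree. By symmetry and Theorem~\ref{thm:GB}, $\rho_\infty\equiv1/2$, so $\rho_n\to1/2$ almost surely. On the other hand, for each $j$, the threads with $\rho_n\le1/j$ for some $n\ge j$ form an open dense set in the profinite topology. Hence $\liminf\rho_n=0$ on a dense $G_\delta$. The set where $\limsup\rho_n\ge1/2$ is a $G_\delta$ of full measure, so it is dense too. Thus $\rho_n$ diverges on a residual set of threads.
\end{Example}

\begin{Example}[Linear growth in the genus]\label{ex:linear}
Let $G_0$ be the rose with petals $c_1,\dots,c_g$, where $\ell(c_j)=2^{-j}$. For $n\le g$, let $G_n$ be the Galois cover with group $(\ZZ/2)^n$ in which $c_j$ maps to the $j$th basis vector for $j\le n$ and to $0$ otherwise. The lifts of $c_n$ to $G_{n-1}$ are loops, so $\mu_{n-1}(c_n)=1$. On $G_n$, the indicator function of a vertex has energy $2\sum_{j\le n}2^j<2^{n+2}$, so $\mu_n(c_n)\le3/4$. Therefore
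\[
\sum_{n=1}^g|\mu_n-\mu_{n-1}|(\Gamma)\ge g/4,
\]
and Corollary~\ref{cor:main} has the right order of growth. Any two of these measures are at distance less than $2$, by Theorem~\ref{thm:sharp} with $\sigma=1$. So that theorem does not extend to a bound for the whole sum in terms of $\sigma(V)$.
\end{Example}

\subsection{The sharp inequalities}
\begin{Example}[Theorem B]\label{ex:sharp}
Let $\Gamma$ be a circle, and let $d_1<d_2\le\infty$. Then $\mu_i$ is uniform of mass $1/d_i$, and $s=d_1\ell(\Gamma)$. Both sides of the inequality in Theorem B equal $1/d_1-1/d_2$.

Now let $G$ be the rose with $g\ge2$ petals, let $c$ be one of them, and fix $q\ge1$. The group $(\ZZ/q)*F_{g-1}$ is residually finite. So there is a finite Galois cover $G_1$ in which $c^q$ closes up and no shorter nontrivial reduced word does. Let $G_2$ be the universal cover. Theorem B gives $|\mu_1-\mu_2|(\Gamma)\le2/q-1/d_1$.

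Give $c$ length $\epsilon$ and the other petals length $1$. Each lift of $c$ to $G_1$ lies on a cycle of $q$ edges of equal length, so $\mu_1(c)\ge1/q$. In $G_2$, take a path of $j+1$ consecutive lifts of $c$. Let $f$ rise linearly from $0$ to $1$ along the first $j$ edges and vanish at all other vertices. Its difference across the last edge is $1$, and $\En(f)\le(1+1/j)/\epsilon+2gj$. Letting $\epsilon\to0$ and then $j\to\infty$ shows that $\mu_2(c)\to0$. Since $\mu_1(\Gamma)-\mu_2(\Gamma)=1/d_1$,
\[
|\mu_1-\mu_2|(\Gamma)\ge2\left(\mu_1(c)-\mu_2(c)\right)-\frac1{d_1}\ge\frac2q-\frac1{d_1}-o(1).
\]
\end{Example}

\begin{Example}[Theorem C]\label{ex:path}
Let $G$ be a path with $N=j(r+1)$ vertices, where $j\ge2$. Divide it into $j$ consecutive blocks of $r+1$ vertices. Give length $\epsilon$ to the edges inside the blocks and length $1$ to the $j-1$ edges between them. As $G$ is a tree, $\mu_\can=0$. Each endpoint of a long edge $e$ is joined to a vertex outside $B_r(e)$ by $r$ short edges. Hence $R_{B_r(e)}(e)\le2r\epsilon$, and $\mu^{[r]}(e)\to1$ as $\epsilon\to0$. The sum in Corollary~\ref{cor:local} therefore tends to $j-1=N/(r+1)-1$.
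\end{Example}

\end{document}
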